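\documentclass[12pt]{amsart}
\numberwithin{equation}{section}
\usepackage{amssymb}
\usepackage{amsmath}
\newcommand{\eps}{\varepsilon}
\def\C{\mathbb C}
\def\D{\mathbb D}
\def\CC{\widehat{\mathbb C}}
\def\N{\mathbb N}
\def\Z{\mathbb Z}
\def\B{\mathcal B}
\def\LL{\mathcal L}
\def\dist{\operatorname{dist}}
\def\area{\operatorname{area}}
\def\re{\operatorname{Re}}
\def\im{\operatorname{Im}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{la}{Lemma}[section]

\title[Escaping sets of meromorphic functions of small growth]
{On the area of the escaping set of meromorphic functions of small growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine how fast a transcendental meromorphic function $f$ whose finite
singular values form a bounded set must grow if its escaping set $I(f)$ is to
have positive area. For the Nevanlinna characteristic the critical growth is
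$(\log r)^3$. For the proximity function it is $e^\gamma\log r$, where $\gamma$
is Euler's constant. More precisely, $I(f)$ has area zero if
\[
m(r,f)\leq e^\gamma\left(1+\frac{\kappa}{\log\log r}\right)\log r
\]
for large $r$ with $\kappa=\pi^2/12$, and this fails for every larger $\kappa$.
The result is a special case of a necessary and sufficient integral test. The
same test gives the sharp bound for the multiplicities of the poles, and it
applies to the Julia sets of hyperbolic functions.
\end{abstract}

\maketitle

\section{Introduction and main results}

Let $f$ be a transcendental meromorphic function in the plane, with iterates
$f^n$, Fatou set $F(f)$ and Julia set $J(f)$; see~\cite{Ber93}. Its escaping
set is
\[
I(f)=\left\{z\in\C: f^n(z)\text{ is finite for all $n$ and }f^n(z)\to\infty\right\}.
\]
If the last condition is replaced by $\liminf_{n\to\infty}|f^n(z)|\geq R$, we
obtain a larger set, denoted by $I_R(f)$. The critical and asymptotic values of
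$f$ are called singular values, and $\B$ is the Eremenko--Lyubich class of
those $f$ whose finite singular values form a bounded set. For $f\in\B$ we have
$I(f)\subset J(f)$ by~\cite{EL,RS}. We write $P(f)$ for the closure of the union
of the orbits of the finite singular values, and we call $f$ hyperbolic if
$P(f)$ is a compact subset of $F(f)$. As in~\cite{Hay}, the symbols $m(r,f)$,
$n(r,f)$, $N(r,f)$ and $T(r,f)$ have their usual meaning from Nevanlinna theory.

For entire functions the area of $I(f)$ and $J(f)$ has been studied in detail.
McMullen~\cite{McM} found that it is positive in the sine family, while
Eremenko and Lyubich~\cite{EL} and Stallard~\cite{Sta} gave conditions under
which it vanishes. The role of the growth of $f$ was examined by Aspenberg and
Bergweiler~\cite{AB}, Cui~\cite{Cui} and, for functions of small order,
Bergweiler and Cui~\cite{BC}. A survey is given in~\cite[Section~9.2]{BR}.

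Less is known in the presence of poles. Suppose that $f\in\B$ and that $\infty$
is not an asymptotic value. If the multiplicities of the poles are bounded,
then $\area(I(f))=0$. This is due to Bergweiler and
Kotus~\cite[Theorem~1.3]{BK}, and it is implicit in the work of Rempe and van
Strien~\cite{RvS}. Under the same hypothesis, Li~\cite{Li} studied Hausdorff
measures of $I(f)$. Bergweiler and Kotus~\cite[Theorem~1.4]{BK} also gave an
example with unbounded multiplicities for which $\area(I(f))>0$, without an
estimate of its growth.

This leaves open how fast a function in $\B$ has to grow for its escaping set
to have positive area. We answer this question here. For the characteristic,
the critical growth turns out to be $(\log r)^3$.

\begin{thm}\label{thm1}
There is an absolute constant $c>0$ with the following property. If $f\in\B$
and $T(r,f)\leq c(\log r)^3$ for large $r$, then $\area(I_R(f))=0$ for large
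$R$. In particular, $\area(I(f))=0$.
\end{thm}

\begin{thm}\label{thm2}
There is a hyperbolic function $f\in\B$ such that $T(r,f)=O((\log r)^3)$ and
$\area(I(f))>0$.
\end{thm}

For the proximity function we obtain an exact answer, with no assumption on
the number of poles. Let $\gamma$ be Euler's constant and let
$\eps\colon[1,\infty)\to\mathbb R$ be a $C^1$-function such that
\begin{equation}\label{1a}
\eps(y)=O(1/y)\quad\text{and}\quad \eps'(y)=O(1/y^2)
\end{equation}
as $y\to\infty$. For large $x$ we put
\begin{equation}\label{1b}
M(x)=x\exp\left(\gamma+\eps(\log x)\right).
\end{equation}
Everything depends on the integral
\begin{equation}\label{1c}
\int_1^\infty\exp\left(-\frac{12}{\pi^2}\int_1^y\eps(s)\,ds\right)dy.
\end{equation}

\begin{thm}\label{thm3}
Suppose that \eqref{1c} diverges. Let $f\in\B$ satisfy one of the following
conditions:
\begin{enumerate}
\item[(a)] $m(r,f)\leq M(\log r)$ for large $r$;
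\item[(b)] $\infty$ is not an asymptotic value of $f$, and every pole $a$ of
large modulus has multiplicity at most $2M(\log|a|)$.
\end{enumerate}
Then $\area(I_R(f))=0$ for large $R$. In particular, $\area(I(f))=0$.
\end{thm}

\begin{thm}\label{thm4}
Suppose that \eqref{1c} converges. Then there is a hyperbolic function
$f\in\B$ of order zero which satisfies both {\rm(a)} and {\rm(b)} and for which
$\area(I(f))>0$.
\end{thm}

For $\eps(y)=\kappa/y$ the integral \eqref{1c} diverges if and only if
$\kappa\leq\pi^2/12$. This gives the following explicit statement.

\begin{cor}\label{cor1}
The condition that
\[
m(r,f)\leq e^\gamma\left(1+\frac{\kappa}{\log\log r}\right)\log r
\quad\text{for large }r
\]
implies $\area(I(f))=0$ for all $f\in\B$ if and only if $\kappa\leq\pi^2/12$.
\end{cor}

Similarly, the bounded multiplicities in the result of Bergweiler and Kotus may
be replaced by multiplicities at most $2e^\gamma\log|a|$, and the constant
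$2e^\gamma=3.562\ldots$ cannot be increased.

If $f$ is hyperbolic, then $J(f)\setminus I(f)$ has area zero by a theorem of
Bock (Lemma~\ref{bock} below). Hence we also obtain a result on Julia sets.

\begin{cor}\label{cor2}
If $f$ is hyperbolic and satisfies the hypotheses of Theorem~\ref{thm1} or
Theorem~\ref{thm3}, then $\area(J(f))=0$. The Julia sets of the functions in
Theorems~\ref{thm2} and~\ref{thm4} have positive area.
\end{cor}

We do not determine the best constant $c$ in Theorem~\ref{thm1}. We also do not
know whether the functions in Theorems~\ref{thm2} and~\ref{thm4} can be chosen
with only finitely many singular values.

The constants can be explained informally as follows. Near a pole, the
distribution of $\log|f|$ with respect to logarithmic area is a mixture of
exponential distributions. The case most favourable to escape is that of a
single exponential distribution. In this case $\log\log|f^n(z)|$ behaves like a
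random walk whose step at $y$ is $\gamma+\eps(y)+\log\tau$, where $\tau$ is a
standard exponential variable. The step has mean $\eps(y)$ and variance
$\pi^2/6$, and \eqref{1c} is a recurrence test of the type introduced by
Lamperti~\cite{Lam}.

We use Lamperti's method of Lyapunov functions in the proofs. Random walks have
been applied to questions of measure in dynamics before, for example
in~\cite{BKNS,LS}. We also use the logarithmic change of variable of~\cite{EL}
and two techniques from~\cite{BK}. These are the summation of areas over
disjoint neighbourhoods of the poles, and the construction of functions in $\B$
by placing poles of high multiplicity in a packing of discs.

\section{Notation and preliminary lemmas}

We write $D(a,r)$ for the open disc of radius $r$ around $a$, and $\D=D(0,1)$.
The letter $C$ stands for positive constants which may change from one
occurrence to the next. The logarithmic area of a set $A$ is
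\[
\lambda(A)=\frac{1}{2\pi}\iint_A\frac{dx\,dy}{|z|^2}.
\]
For $x\geq0$ we put $X(x)=\{z:1<|z|\leq e^x\}$, so that $\lambda(X(x))=x$. With
$u=\log^+|f|$ we define
\[
S(x)=\int_{X(x)}u\,d\lambda=\int_0^x m(e^t,f)\,dt.
\]
For a Borel function $h\colon[0,\infty)\to[0,\infty)$ we put
\[
\LL h(\sigma)=\int_0^\infty h(\sigma\tau)e^{-\tau}d\tau
\quad\text{and}\quad
h^*(t)=e^{4\pi/(1+t)}h(t).
\]

It follows from \eqref{1a} that $M'(x)\to e^\gamma$ as $x\to\infty$. We may
therefore extend $M$ from large $x$ to a positive, continuous, non-decreasing
function on $[0,\infty)$.

The first lemma collects classical estimates of Koebe and Bieberbach;
see~\cite[Chapter~1]{Pom}.

\begin{la}\label{koebe}
If $\psi$ is univalent in $\D$ and $\zeta\in\D$, then
\begin{equation}\label{2a}
(1-|\zeta|^2)|\psi'(\zeta)|\leq4\dist(\psi(\zeta),\partial\psi(\D)),
\end{equation}
\begin{equation}\label{2b}
\frac{1-|\zeta|}{8}\leq\frac{|\psi'(\zeta)|}{|\psi'(0)|}\leq\frac{2}{(1-|\zeta|)^3}
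\end{equation}
and
\begin{equation}\label{2c}
\left|\im\frac{\zeta\psi''(\zeta)}{\psi'(\zeta)}\right|\leq\frac{4|\zeta|}{1-|\zeta|^2}.
\end{equation}
\end{la}

The next result is due to Bock~\cite{Bock}; see also~\cite[Section~3]{RvS}.

\begin{la}\label{bock}
If $J(f)\neq\CC$, then the spherical distance from $f^n(z)$ to
$P(f)\cup\{\infty\}$ tends to $0$ for almost all $z\in J(f)$.
\end{la}

We also need a lemma of Hardy. It holds because the sets $\{t:h(t)>s\}$ are
intervals starting at $0$.

\begin{la}\label{hardy}
Let $\nu$ be a Borel measure on $[0,\infty)$ and let $\Phi\geq0$ be locally
integrable. If $\nu([0,x])\leq\int_0^x\Phi(t)\,dt$ for all $x\geq0$, then
$\int h\,d\nu\leq\int_0^\infty h(t)\Phi(t)\,dt$ for every non-increasing
function $h\geq0$.
\end{la}

The integral \eqref{1c} enters only through the following lemma.

\begin{la}\label{lyap}
There are $K>0$ and a $C^3$-function $V\colon[1,\infty)\to(0,\infty)$ with
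$V(y)+|V'(y)|=O(y^K)$ such that the following statements hold.
\begin{enumerate}
\item[(i)] If \eqref{1c} diverges, then $V$ increases to $\infty$, and there is
a positive, increasing, concave function on $[0,\infty)$ which equals
$V(\log t)$ for large $t$.
\item[(ii)] If \eqref{1c} converges, then $V$ decreases to $0$.
\item[(iii)] If $H\geq0$ is a Borel function on $[0,\infty)$ which is bounded on
bounded sets and satisfies $H(t)=V(\log t)+O(t^{-1/2})$ as $t\to\infty$, then
\[
\LL H(M(x))\leq V(\log x)-(\log x)^{-K}\quad\text{for large }x.
\]
\end{enumerate}
\end{la}

\begin{proof}
Let
\[
v_\pm(y)=\exp\left(-\frac{12}{\pi^2}\int_1^y\left(\eps(s)\pm s^{-3/2}\right)ds\right).
\]
Both functions are comparable to the integrand in \eqref{1c}. We put
$V(y)=1+\int_1^yv_+(s)\,ds$ if \eqref{1c} diverges, and
$V(y)=\int_y^\infty v_-(s)\,ds$ otherwise. In both cases
\begin{equation}\label{2d}
\frac{\pi^2}{12}V''(y)+\eps(y)V'(y)=-y^{-3/2}|V'(y)|.
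\end{equation}
By \eqref{1a} we have $y^{-C}\leq|V'(y)|\leq y^C$ for large $y$, and
$|V'(y')|$ is comparable to $|V'(y)|$ for $y/2\leq y'\leq2y$. Moreover,
$V''=O(|V'|/y)$ and $V'''=O(|V'|/y^2)$.

Statement (ii) is clear. In the divergent case we have $V''<V'<V$ for large
$y$, the second inequality because $V(y)\geq\int_{y/2}^yV'(s)\,ds$. Thus
$V(\log t)$ is concave for large $t$, and its tangent at a large point $t_0$ is
positive at $t=0$. Using this tangent on $[0,t_0]$ we obtain (i).

To prove (iii), let $y=\log x$ and consider $Z=\gamma+\log\tau$ as a random
variable with respect to the measure $e^{-\tau}d\tau$. It has mean
$\gamma+\Gamma'(1)=0$ and variance $\Gamma''(1)-\gamma^2=\pi^2/6$, and the
probability that $|Z|>t$ is $O(e^{-t})$. By \eqref{1b}, $\LL H(M(x))$ is the
expectation of $H(\exp(y+\eps(y)+Z))$.

Since $H$ grows at most like a power of $\log t$, the event $|Z|>y/4$
contributes $O(e^{-y/8})$. On the complementary event we replace $H(t)$ by
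$V(\log t)$ and expand $V$ to second order at $y$. This gives
\[
\LL H(M(x))=V(y)+\eps(y)V'(y)+\frac{\pi^2}{12}V''(y)
+O\left(\frac{|V'(y)|}{y^2}\right)+O(e^{-y/8}).
\]
By \eqref{2d}, the right side is $V(y)-(1+o(1))y^{-3/2}|V'(y)|$. So (iii) holds
if $K$ is large enough.
\end{proof}

\section{Estimates near the poles}\label{poles}

We say that $f\in\B$ is \emph{normalized} if all finite singular values have
modulus at most $1/e$, and if either $f(0)=\infty$ or $|f(0)|\leq1/e$. For every
$f\in\B$, the conjugate function $f(Rz)/R$ is normalized when $R$ is large.

Let $f$ be normalized and let $U^*$ be a component of the set where $|f|>1/e$,
poles included. Then $U^*$ is simply connected, and there are two
possibilities; see~\cite[Section~2]{EL} and~\cite[Lemma~2.1]{RS}.
\begin{itemize}
\item $U^*$ is a \emph{tract}, meaning that $f\colon U^*\to\{z\in\C:|z|>1/e\}$
is a universal covering. Then $\infty$ is an asymptotic value.
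\item $U^*$ contains exactly one pole $a$, of multiplicity $d$ say, and $1/f$ is
the $d$-th power of a conformal map of $U^*$ onto a disc around $0$. Then
$U=\{z\in U^*:|f(z)|>1\}$ is a bounded domain, which we call the \emph{island}
of $a$.
\end{itemize}
We have $0\notin U^*$ unless $U^*$ is of the second kind with $a=0$.

Let $U$ be the island of a pole $a\neq0$. There is a univalent function
$\psi\colon\D\to\C$ such that $\exp\circ\,\psi$ maps $\D$ conformally onto $U^*$
and $f(\exp\psi(\zeta))=e^{-1}\zeta^{-d}$. We put $w_0=\psi(0)$ and
\[
G(s)=\psi\left(e^{-(s+1)/d}\right),\quad\re s>-1.
\]
Then $f(\exp G(s))=e^s$, and $\exp\circ\,G$ maps the half-strip given by
$\re s>0$ and $0\leq\im s<2\pi d$ bijectively onto $U\setminus\{a\}$.

Since $\exp$ is injective on $\psi(\D)$, this domain contains no disc of radius
greater than $\pi$. Writing $s=t+iy$ we deduce from \eqref{2a} and \eqref{2c}
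that
\begin{equation}\label{3a}
|G'(s)|\leq\frac{2\pi}{d\sinh((1+t)/d)}\leq\frac{2\pi}{1+t}
\end{equation}
and
\begin{equation}\label{3b}
\left|\frac{\partial}{\partial y}\log|G'(s)|\right|
\leq\frac{2}{d\sinh((1+t)/d)}\leq\frac{2}{1+t}.
\end{equation}
Integrating \eqref{3a} along a horizontal ray we obtain
\begin{equation}\label{3c}
|G(s)-w_0|\leq2\pi\log\coth\frac{1+t}{2d}.
\end{equation}
Let $\ell(U)=\sup_{\re s>0}|G(s)-w_0|$. Then $\big|\log|z/a|\big|\leq\ell(U)$
for $z\in U$, and \eqref{3c} yields
\begin{equation}\label{3d}
\ell(U)\leq2\pi\log(2d+1).
\end{equation}

\begin{la}\label{mix}
Let $\sigma_n=d/(2n)$. There are numbers $A_n\geq0$ such that
\begin{equation}\label{3e}
\int_Uh(u)\,d\lambda=\sum_{n=1}^\infty A_n\,\LL h(\sigma_n)
\end{equation}
for every Borel function $h\geq0$. In particular,
\begin{equation}\label{3f}
\lambda(U)=\sum_{n=1}^\infty A_n\quad\text{and}\quad
\int_Uu\,d\lambda=\sum_{n=1}^\infty A_n\sigma_n\leq\frac d2\,\lambda(U).
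\end{equation}
Moreover, there is an absolute constant $C_0$ such that
\begin{equation}\label{3g}
\int_Uu\,d\lambda\leq C_0d.
\end{equation}
\end{la}

\begin{proof}
The function $\Delta(s)=\sum_{l=0}^{d-1}|G'(s+2\pi il)|^2$ has period $2\pi i$.
For a Borel function $k\geq0$ on $\{z:|z|>1\}$, a change of variables gives
\begin{equation}\label{3h}
\int_Uk(f(z))\,d\lambda(z)
=\frac{1}{2\pi}\int_0^\infty\int_0^{2\pi}k(e^{t+iy})\Delta(t+iy)\,dy\,dt.
\end{equation}
Write $G(s)=w_0+\sum_{n\geq1}c_ne^{-ns/d}$ and $A_n=n|c_n|^2/2$. By Parseval's
formula,
\begin{equation}\label{3i}
\overline\Delta(t):=\frac{1}{2\pi}\int_0^{2\pi}\Delta(t+iy)\,dy
=\sum_{n=1}^\infty\frac{n^2}{d}|c_n|^2e^{-2nt/d}
=\sum_{n=1}^\infty\frac{A_n}{\sigma_n}e^{-t/\sigma_n}.
\end{equation}
This proves \eqref{3e}, and \eqref{3f} follows with $h(t)=1$ and $h(t)=t$.

Solving \eqref{3c} for $t$ we find that
$u(e^w)\leq d\log\coth(|w-w_0|/(4\pi))$ for $w=G(s)$ with $\re s>0$. As the
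function $\log\coth(|w|/(4\pi))$ is integrable over the plane, we
obtain~\eqref{3g}.
\end{proof}

\begin{la}\label{transfer}
Let $E\subset\{z\in\C:|z|>1\}$ be a Borel set and let $\Phi\geq0$ be a locally
integrable Borel function such that
$\lambda(E\cap X(x))\leq\int_0^x\Phi(t)\,dt$ for all $x\geq0$. Then
\[
\lambda\left(U\cap f^{-1}(E)\right)\leq\int_U\Phi^*(u)\,d\lambda.
\]
\end{la}

\begin{proof}
By \eqref{3b} we have $|\partial_y\log\Delta(t+iy)|\leq4/(1+t)$. Since $\Delta$
is periodic, this implies that $\Delta(t+iy)\leq\overline\Delta^{\,*}(t)$. The
function $\overline\Delta^{\,*}$ is decreasing by \eqref{3i}. Let $\nu$ be the
image of $\lambda|_E$ under $z\mapsto\log|z|$. Using \eqref{3h} and
Lemma~\ref{hardy} we obtain
\[
\lambda\left(U\cap f^{-1}(E)\right)\leq\int\overline\Delta^{\,*}\,d\nu
\leq\int_0^\infty\overline\Delta(t)\Phi^*(t)\,dt=\int_U\Phi^*(u)\,d\lambda.
\qedhere
\]
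\end{proof}

A bound for the proximity function does not restrict the multiplicities of the
poles, so \eqref{3d} is not always available. The following lemma replaces it.

\begin{la}\label{size}
Let $f$ be normalized and suppose that $S(x)=O(x^4)$. Then $f$ has no tracts,
and the island $U$ of a pole $a$ satisfies $\ell(U)=O(\log\log|a|)$ as
$a\to\infty$.
\end{la}

\begin{proof}
Let $U$ be the island of a pole $a$ with $\log|a|\geq2$. Put
$v(w)=1+\log|f(e^w)|$ for $w\in\psi(\D)$ and $v(w)=0$ otherwise. Then $v$ is
subharmonic in $\C\setminus\{w_0\}$ and $v(w)\leq1+u(e^w)$. Hence
\begin{equation}\label{3j}
v(w)\leq\frac1\pi\iint_{D(w,1)}v\leq1+2S(\re w+1)
\end{equation}
if $|w-w_0|\geq1$ and $\re w\geq1$.

Suppose that $\re s>0$ and $|G(s)-w_0|>1$. Then $|G(s+\tau)-w_0|=1$ for some
$\tau>0$. By \eqref{3j} we have
\[
\tau\leq v(G(s+\tau))\leq1+2S(\log|a|+2),
\]
and \eqref{3a} gives $|G(s)-w_0|\leq1+2\pi\log(1+\tau)$. This proves the bound
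for $\ell(U)$.

Now suppose that $U^*$ is a tract. Then there is a conformal map $G$ from
$\{s:\re s>-1\}$ onto a component $\Omega$ of $\exp^{-1}(U^*)$ such that
$f(\exp G(s))=e^s$. We have $\re G(t)\to\infty$ as $t\to\infty$. Koebe's one
quarter theorem gives $|G'(t)|\leq4\pi/(1+t)$, and thus $G(t)=O(\log t)$.
Define $v$ as before, with $\Omega$ in place of $\psi(\D)$. Then $v$ is
subharmonic in $\C$, so \eqref{3j} holds whenever $\re w\geq1$. This yields
$t\leq v(G(t))=O((\log t)^4)$, a contradiction.
\end{proof}

\section{Proof of Theorems~\ref{thm1} and~\ref{thm3}}

We may assume that $f$ is normalized, provided we replace $c$ by $2c$ in
Theorem~\ref{thm1} and allow an additive term $O(1)$ in the bounds in (a)
and~(b). Let $a_j$ be the poles, $d_j$ their multiplicities and $U_j$ their
islands, and put $x_j=\log|a_j|$.

In all cases, $f$ has no tracts and $\ell(U_j)=O(\log x_j)$. This follows from
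\eqref{3d} under hypothesis (b), and from Lemma~\ref{size} under the other two
hypotheses. We omit finitely many islands from the list so that the remaining
ones satisfy
\[
x_j\geq2,\quad U_j\subset\{z:|z|>1\}\quad\text{and}\quad\ell(U_j)\leq C_1\log x_j
\]
with a constant $C_1$. The omitted islands lie in a bounded set and contribute
$O(1)$ to $S(x)$.

For large $x$ we put $L=2C_1\log x$ and $\mathcal J(x)=\{j:x_j\leq x+L\}$. Then
$j\in\mathcal J(x)$ whenever $U_j$ meets $X(x)$, and $\ell(U_j)\leq L$ for
$j\in\mathcal J(x)$. The islands are disjoint. Thus every non-decreasing
function $h\geq0$ satisfies
\begin{equation}\label{4a}
\begin{aligned}
\sum_{j\in\mathcal J(x)}h(x_j)\lambda(U_j)
&\leq\int_0^{x+2L}h(t+L)\,dt\\
&\leq\int_0^xh(t)\,dt+3L\,h(x+3L).
\end{aligned}
\end{equation}

We claim that
\begin{equation}\label{4b}
S(x)\leq\int_0^xM(t)\,dt+O(x\log x),
\end{equation}
where for Theorem~\ref{thm1} we take $\eps=0$, so that \eqref{1c} diverges.
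Under hypothesis (a) this is immediate. Under hypothesis (b) it follows from
\eqref{3f} and \eqref{4a}, since
\[
S(x)\leq\sum_{j\in\mathcal J(x)}\frac{d_j}{2}\lambda(U_j)+O(1)
\leq\sum_{j\in\mathcal J(x)}(M(x_j)+C)\lambda(U_j)+O(1).
\]
In the situation of Theorem~\ref{thm1} we have
\[
n(r,f)\leq\frac{N(r^2,f)}{\log r}\leq16c(\log r)^2
\]
for large $r$. Choosing $c=1/(40C_0)$ we deduce from \eqref{3g} that
\[
S(x)\leq C_0\,n(e^{x+L},f)+O(1)\leq\tfrac12x^2
\]
for large $x$. Thus \eqref{4b} holds in this case as well. From now on the
growth hypotheses are used only through \eqref{4b}.

Let $H$ be the concave function given by Lemma~\ref{lyap}(i). We put
\[
\Phi(t)=e^{-4\pi/(1+t)}H(t)\quad\text{and}\quad\Psi(x)=\int_0^x\Phi(t)\,dt.
\]
Then $\Phi^*=H$, and $\Psi(x)/x\to\infty$ as $x\to\infty$.

\begin{la}\label{main}
For large $x$ we have
\[
\sum_{j\in\mathcal J(x)}\int_{U_j}H(u)\,d\lambda<\Psi(x).
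\]
\end{la}

\begin{proof}
The function $Q=\LL H$ is positive, increasing and concave, and $Q\leq H$ by
Jensen's inequality. Let $\sigma\mapsto\alpha(t)+\beta(t)\sigma$ be the tangent
to $Q$ at the point $M(t)$. Then $\alpha$ is non-decreasing, $\beta$ is
non-increasing, both are non-negative, and
\begin{equation}\label{4c}
\alpha(t)+\beta(t)M(t)=Q(M(t))=O((\log t)^K).
\end{equation}
In particular, $\beta(t)=O((\log t)^K/t)$. Since $Q$ lies below its tangents,
\eqref{3e} and \eqref{3f} give
\begin{equation}\label{4d}
\int_{U_j}H(u)\,d\lambda\leq\alpha(x_j)\lambda(U_j)+\beta(x_j)\int_{U_j}u\,d\lambda.
\end{equation}

We sum the two terms on the right separately. By \eqref{4a} and \eqref{4c},
\begin{equation}\label{4e}
\sum_{j\in\mathcal J(x)}\alpha(x_j)\lambda(U_j)
\leq\int_0^x\alpha(t)\,dt+O((\log x)^{K+1}).
\end{equation}
Let $\nu$ be the measure obtained by placing the mass $\int_{U_j}u\,d\lambda$
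at $x_j$, for each $j$. Then $\nu([0,t])=0$ for $t<2$, and
$\nu([0,t])\leq S(t+C_1\log t)$ for $t\geq2$. Hence \eqref{4b} yields
\[
\nu([0,t])\leq\int_0^t\left(M(\tau)+C\log(\tau+2)\right)d\tau
\]
for all $t\geq0$. We apply Lemma~\ref{hardy} to the function which equals
$\beta$ on $[0,x+L]$ and vanishes elsewhere. This gives
\begin{equation}\label{4f}
\begin{aligned}
\sum_{j\in\mathcal J(x)}\beta(x_j)\int_{U_j}u\,d\lambda
&\leq\int_0^{x+L}\beta(t)\left(M(t)+C\log(t+2)\right)dt\\
&\leq\int_0^x\beta(t)M(t)\,dt+O((\log x)^{K+2}).
\end{aligned}
\end{equation}
Combining \eqref{4c}--\eqref{4f} we find that
\[
\sum_{j\in\mathcal J(x)}\int_{U_j}H(u)\,d\lambda
\leq\int_0^x\LL H(M(t))\,dt+O((\log x)^{K+2}).
\]

For large $t$, Lemma~\ref{lyap}(iii) gives
\[
\LL H(M(t))\leq H(t)-(\log t)^{-K}\leq\Phi(t)-\tfrac12(\log t)^{-K}.
\]
So the sum in question is at most
$\Psi(x)-\frac14x(\log x)^{-K}+O((\log x)^{K+2})$, and the lemma follows.
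\end{proof}

We choose $R>1$ so large that the omitted islands lie in $D(0,R)$ and that the
estimates above, including Lemma~\ref{main}, hold for $x\geq\log R$. Let $E$ be
the set of all $z$ such that $R<|f^n(z)|<\infty$ for all $n\geq0$.

Suppose that $\area(E)>0$. The function
\[
x\mapsto\frac{\lambda(E\cap X(x))}{\Psi(x)}
\]
is continuous, vanishes for $0<x\leq\log R$ and tends to $0$ as $x\to\infty$.
Thus it attains a maximum $q>0$ at some point $x>\log R$. In particular, the
hypothesis of Lemma~\ref{transfer} holds with $q\Phi$ in place of $\Phi$.

We have $E\subset f^{-1}(E)$, and $E\cap X(x)$ is covered by the islands $U_j$
with $j\in\mathcal J(x)$. Lemmas~\ref{transfer} and~\ref{main} now give
\[
\begin{aligned}
q\Psi(x)=\lambda(E\cap X(x))
&\leq\sum_{j\in\mathcal J(x)}\lambda\left(U_j\cap f^{-1}(E)\right)\\
&\leq q\sum_{j\in\mathcal J(x)}\int_{U_j}H(u)\,d\lambda<q\Psi(x),
\end{aligned}
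\]
which is impossible. Hence $\area(E)=0$. Preimages of null sets under $f$ are
null sets, and $I_{2R}(f)\subset\bigcup_{n\geq0}f^{-n}(E)$. Thus
$\area(I_{2R}(f))=0$, and both theorems are proved.\qed

\section{Construction of the examples}

Both examples come from the following lemma. It allows us to prescribe the
behaviour of $\log|f|$ on arbitrary disjoint simply connected domains.

\begin{la}\label{constr}
There is an absolute constant $\eta>0$ with the following property. Let $(D_j)$
be an infinite sequence of disjoint, bounded, simply connected domains in
$\{z:|z|>1\}$ such that each bounded set meets only finitely many of them. Let
$g_j$ be the Green function of $D_j$ with pole at $a_j\in D_j$, and let
$d_j\geq9$ be integers such that
\begin{equation}\label{5a}
\sum_{j}d_j^{\,5}\exp\left(-\sqrt{d_j}\right)\leq\eta.
\end{equation}
Then there is a normalized hyperbolic function $f\in\B$, whose poles are the
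points $a_j$ with multiplicities $d_j$, such that $\infty$ is not an asymptotic
value, $|f|\leq1/10$ outside $\bigcup_jD_j$, and
\begin{equation}\label{5b}
d_jg_j-2\sqrt{d_j}\leq u\leq d_jg_j\quad\text{in }D_j.
\end{equation}
\end{la}

\begin{proof}
Fix $j$ and write $d=d_j$. Let $\chi\colon\D\to D_j$ be conformal with
$\chi(0)=a_j$. We put
\[
\varphi_j(z)=e^{-\sqrt d}\left(\chi^{-1}(z)\right)^{-d},\quad z\in D_j,
\]
so that $\log|\varphi_j|=dg_j-\sqrt d$. Let $f_j$ be the principal part of
$\varphi_j$ at $a_j$.

For $i=1,2$ let $\Gamma_i$ be the image of the circle $|\zeta|=1-i/d$ under
$\chi$. By \eqref{2b}, the length of $\Gamma_2$ is at most $Cd^3|\chi'(0)|$. By
\eqref{2b} and the one quarter theorem, applied in discs of radius $1/d$, we
have $\dist(\Gamma_1,\Gamma_2)\geq|\chi'(0)|/(16d^2)$. Moreover,
$|\varphi_j|\leq16e^{-\sqrt d}$ on $\Gamma_2$ and in the part of $D_j$ outside
$\Gamma_2$. Thus for $z\in\Gamma_1$ we have
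\[
|f_j(z)|=\left|\frac{1}{2\pi i}\int_{\Gamma_2}\frac{\varphi_j(\xi)}{z-\xi}\,d\xi\right|
\leq Cd^5e^{-\sqrt d}.
\]
We apply the maximum principle to $f_j$ outside $\Gamma_1$, and to
$f_j-\varphi_j$ inside $\Gamma_1$. It follows that $|f_j|\leq\eta_j$ outside
$D_j$ and $|f_j-\varphi_j|\leq\eta_j$ in $D_j$, where
$\eta_j=Cd^5e^{-\sqrt d}$ with an absolute constant $C$.

We choose $\eta$ such that \eqref{5a} implies $\sum_j\eta_j\leq1/10$. Then
$f=\sum_jf_j$ is meromorphic with the prescribed poles, and
\begin{equation}\label{5c}
|f-\varphi_j|\leq\tfrac1{10}\ \text{ in }D_j,\qquad
|f|\leq\tfrac1{10}\ \text{ outside }\bigcup_jD_j.
\end{equation}
Where $|f|>1$ in $D_j$, we thus have $|f|\leq\frac{10}{9}|\varphi_j|$. Where
$d_jg_j>2\sqrt{d_j}$, we have $|f|\geq\frac12|\varphi_j|$. These two estimates
give \eqref{5b}.

A curve tending to $\infty$ contains points of arbitrarily large modulus
outside $\bigcup_jD_j$. Hence all asymptotic values have modulus at most
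$1/10$.

Suppose next that $1/e<|f(z)|<\infty$. Then $z\in D_j$ for some $j$, and
$|\varphi_j(z)|>1/4$. We use the local coordinate $s$ given by
$z=\chi(\exp(-(s+\sqrt d)/d))$, in which $\varphi_j=e^s$. By \eqref{5c}, the
function $f-e^s$ is holomorphic and bounded by $1/10$ for $\re s>-3$. At the
point considered we have $\re s>-2$. Cauchy's estimate shows that the
derivative of $f-e^s$ has modulus at most $1/10<|e^s|$ there. Thus
$f'(z)\neq0$, and $f$ is a normalized function in $\B$.

Finally, $|f|\leq1/10$ in $\D$. So $\D\subset F(f)$ and
$P(f)\subset\overline{D(0,1/e)}$, and $f$ is hyperbolic.
\end{proof}

For $k\in\N$ let $Y_k=\{z:k<\log|z|<k+1\}$. The next lemma is a criterion for
positive area.

\begin{la}\label{positive}
Let $f$ be as in Lemma~\ref{constr}, with each $D_j$ contained in one of the
annuli $Y_k$. Suppose that there is a non-increasing function
$W\colon[0,\infty)\to(0,\infty)$ tending to $0$ such that
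\begin{equation}\label{5d}
\int_{Y_k}W^*(u)\,d\lambda\leq W(k+1)
\end{equation}
for large $k$. Then $\area(I(f))>0$.
\end{la}

\begin{proof}
Choose an integer $k_1\geq4\pi$ such that \eqref{5d} holds for $k\geq k_1$.
Multiplying $W$ by a constant, we may assume that $W(k_1)\geq2$. Let
$B_0=\{z:|z|\leq e^{k_1}\}$ and $B_{n+1}=B_0\cup f^{-1}(B_n)$. We show by
induction that
\begin{equation}\label{5e}
\lambda(B_n\cap X(x))\leq\int_0^xW(t)\,dt\quad\text{for all }x\geq0.
\end{equation}
This is clear if $n=0$ or $x\leq k_1$.

Suppose that \eqref{5e} holds for some $n$, and let $k\geq k_1$. Every island
which meets $Y_k$ is contained in $Y_k$. On these islands we apply
Lemma~\ref{transfer} to the set $\{z\in B_n:|z|>1\}$. On the rest of $Y_k$ we
have $W^*(u)=W^*(0)\geq1$. Thus
\[
\lambda(B_{n+1}\cap Y_k)\leq\int_{Y_k}W^*(u)\,d\lambda\leq W(k+1).
\]
For $x>k_1$ we conclude that
\[
\lambda(B_{n+1}\cap X(x))\leq k_1+W(k_1)+\int_{k_1}^xW(t)\,dt.
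\]
Since $k_1+W(k_1)\leq k_1W(k_1)\leq\int_0^{k_1}W(t)\,dt$, the induction is
complete.

The sets $B_n$ increase, and the right side of \eqref{5e} is $o(x)$. As the
preimages of $\infty$ are countable, the set $E$ of all $z$ with
$e^{k_1}<|f^n(z)|<\infty$ for all $n\geq0$ has positive area.

By \eqref{3a} we have $|zf'(z)/f(z)|\geq2$ for $z\in E$, and thus
$(f^n)'(z)\to\infty$ on $E$. If $z\in E\setminus I(f)$, then $(f^n(z))$ has a
bounded subsequence, so $z\in J(f)$ by Marty's theorem. Along this subsequence
the orbit stays away from $P(f)\cup\{\infty\}$. Lemma~\ref{bock} now shows that
$E\setminus I(f)$ has area zero.
\end{proof}

\section{Proof of Theorem~\ref{thm2}}

For $k\geq k_0$ let $D_k=Y_k\setminus(0,\infty)$, $a_k=-e^{k+1/2}$ and $d_k=Ak$.
Here $A\geq9$ is an integer to be chosen below, and $k_0$ is then taken so
large that \eqref{5a} holds. Let $f$ be the function given by
Lemma~\ref{constr}.

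The domain $D_k$ is the image of the rectangle $(k,k+1)\times(0,2\pi)$ under
the exponential function. If $w_k$ is the centre of this rectangle, then
$g_k(e^w)\leq\log(4/|w-w_k|)$. Together with \eqref{5b} this gives
$m(r,f)=O(\log r)$. Since $n(r,f)=O((\log r)^2)$, we obtain
$T(r,f)=O((\log r)^3)$.

Let $\psi$ be a conformal map of $\D$ onto the rectangle with $\psi(0)=w_k$. By
the Schwarz--Christoffel formula, $\psi'$ has four singularities of order $1/2$
on the unit circle. Hence $\psi'\in L^3(\D)$, and H\"older's inequality shows
that
\[
C_2:=\int_{D_k}g_k^{-1/4}\,d\lambda
=\frac{1}{2\pi}\iint_{\D}|\psi'(\zeta)|^2\left(\log\frac{1}{|\zeta|}\right)^{-1/4}
\]
is finite. This number does not depend on $k$.

Let $W(t)=(1+t)^{-1/8}$. Where $g_k\geq4/\sqrt{d_k}$, we have $u\geq d_kg_k/2$
by \eqref{5b}. Where $g_k<4/\sqrt{d_k}$, we have
$1\leq\sqrt2\,d_k^{-1/8}g_k^{-1/4}$. In both cases
\[
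W(u)\leq2d_k^{-1/8}\left(1+g_k^{-1/4}\right).
\]
Therefore
\[
\int_{Y_k}W^*(u)\,d\lambda\leq2e^{4\pi}(1+C_2)(Ak)^{-1/8}\leq W(k+1)
\]
for all $k\geq k_0$, provided $A$ is large enough. Lemma~\ref{positive} yields
$\area(I(f))>0$.\qed

\section{Proof of Theorem~\ref{thm4}}

To reach the sharp constants we need domains for which only the first term in
\eqref{3e} matters. These are discs in the logarithmic coordinate. We begin
with an elementary packing lemma.

\begin{la}\label{pack}
There is a constant $C_3$ such that, for every $n\in\N$, the unit square
contains finitely many disjoint open discs of radius at least $2^{-C_3n^2}$
whose total area is at least $1-2^{-n}$.
\end{la}

\begin{proof}
For $n=1$ we take the inscribed disc. Suppose that we have a packing with
uncovered area at most $2^{-n}$ and smallest radius $\rho_n$. Divide the square
into $p^2$ equal squares, where $p=\lceil24\cdot2^n/\rho_n\rceil$. Add the
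inscribed disc of every small square which does not meet an old disc.

An uncovered point lies in one of these small squares or within distance
$\sqrt2/p$ of an old disc. Thus the area which is now uncovered is at most
\[
\left(1-\frac\pi4\right)2^{-n}+\frac{3\sqrt2}{p\rho_n}\leq2^{-n-1}.
\]
Since $\rho_{n+1}\geq1/(2p)\geq2^{-n}\rho_n/50$, the lemma follows by induction.
\end{proof}

Let $k\geq k_0$, where $k_0$ is large. We take the packing from
Lemma~\ref{pack} with $n=\lfloor(\log k)^{1/3}\rfloor$. Its radii are at least
$\rho=k^{-1/10}$. Put $N=\lceil\sqrt k\,\rceil$ and $b=2\pi/N$, and consider the
squares of side $b$ with lower left corners
\[
b\left(p+\frac lN\right)+ilb,\qquad p\in\Z,\quad0\leq l<N.
\]
They form $N$ rows, each shifted by $b/N$ against the previous one. In every
such square which lies in the strip $k\leq\re w\leq k+1$ we place a scaled copy
of the packing.

The images of the resulting discs under the exponential function are the
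domains $D_j$ contained in $Y_k$, and the $a_j$ are the images of their
centres. There are at most $k^2$ of these domains, and
\begin{equation}\label{7a}
\delta_k:=\lambda\Big(Y_k\setminus\bigcup_jD_j\Big)\leq2^{-n}+2b.
\end{equation}
To all of them we assign the multiplicity
\[
d=d(k)=\left\lfloor2M(k)-k^{3/4}\right\rfloor.
\]
Since $M(k)\sim e^\gamma k$, condition \eqref{5a} holds if $k_0$ is large. Let
$f$ be the function given by Lemma~\ref{constr}. As $M$ is non-decreasing, $f$
satisfies (b).

Next we verify (a). Let $g$ be the function on the unit square which equals
$\log(r/|w-w_0|)$ on each disc $D(w_0,r)$ of the packing and vanishes
elsewhere. For $0\leq\xi<1$ we put $\Theta(\xi)=\int_0^1g(\xi+iy)\,dy$, and we
extend $\Theta$ with period $1$.

The integral of $g$ over a disc is half its area, so
$\int_0^1\Theta(\xi)\,d\xi\leq1/2$. A disc of radius $r$ contributes to
$\Theta$ a function which increases from $0$ to $2r$ and then decreases to $0$.
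Hence the variation of $\Theta$ over a period is at most
$4\sum r\leq4/(\pi\rho)$. For $k\leq x\leq k+1$ we deduce from \eqref{5b} that
\[
\begin{aligned}
m(e^x,f)&\leq\frac dN\sum_{l=0}^{N-1}\Theta\left(\frac xb-\frac lN\right)
\leq d\left(\frac12+\frac{2}{\rho N}\right)\\
&\leq\left(M(k)-\tfrac12k^{3/4}\right)\left(1+4k^{-2/5}\right)\leq M(k)\leq M(x).
\end{aligned}
\]
Thus (a) holds. Since $n(r,f)=O((\log r)^4)$, we also see that
$T(r,f)=O((\log r)^5)$. In particular, $f$ has order zero.

It remains to verify \eqref{5d}. Let $V$ be as in Lemma~\ref{lyap}(ii). We put
$W(t)=V(\log t)$ for $t\geq e$ and $W(t)=V(1)$ for $0\leq t\leq e$. Then $W^*$
is bounded and decreasing, and $W^*(t)=V(\log t)+O(1/t)$.

Let $D_j\subset Y_k$. With respect to the probability measure
$\lambda/\lambda(D_j)$ on $D_j$, the function $dg_j$ is exponentially
distributed with mean $d/2$. So the event $dg_j<2\sqrt d$ has probability at
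most $4/\sqrt d$. Conditioned on the complementary event, $dg_j-2\sqrt d$ is
again exponentially distributed with mean $d/2$. Using \eqref{5b} and the
monotonicity of $W^*$ we obtain
\begin{equation}\label{7b}
\int_{Y_k}W^*(u)\,d\lambda
\leq W^*(0)\left(\delta_k+\frac{4}{\sqrt d}\right)+\LL W^*\left(\frac d2\right).
\end{equation}

The function
\[
\sigma\frac{\partial}{\partial\sigma}\LL W^*(\sigma)
=\int_0^\infty W^*(\sigma\tau)(\tau-1)e^{-\tau}d\tau
\]
is bounded, and $d/2=M(k)(1+O(k^{-1/4}))$. Hence
\[
\LL W^*(d/2)=\LL W^*(M(k))+O(k^{-1/4}).
\]
By \eqref{7a}, $\delta_k$ tends to $0$ faster than any negative power of
$\log k$. Thus \eqref{7b} and Lemma~\ref{lyap}(iii) give
\[
\int_{Y_k}W^*(u)\,d\lambda\leq V(\log k)-\tfrac12(\log k)^{-K}
\]
for large $k$. On the other hand, $W(k+1)=V(\log k)+O((\log k)^K/k)$. So
\eqref{5d} holds for large $k$, and Lemma~\ref{positive} shows that
$\area(I(f))>0$.\qed

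\begin{thebibliography}{99}

\bibitem{AB}
M.\ Aspenberg and W.\ Bergweiler, Entire functions with Julia sets of positive
measure. Math.\ Ann.\ 352 (2012), 27--54.

\bibitem{Ber93}
W.\ Bergweiler, Iteration of meromorphic functions.
Bull.\ Amer.\ Math.\ Soc.\ (N.\ S.) 29 (1993), 151--188.

\bibitem{BC}
W.\ Bergweiler and W.\ Cui, Entire functions of small order with escaping sets
of measure zero. Preprint, arXiv:2612.04909.

\bibitem{BK}
W.\ Bergweiler and J.\ Kotus, On the Hausdorff dimension of the escaping set of
certain meromorphic functions. Trans.\ Amer.\ Math.\ Soc.\ 364 (2012),
5369--5394; arXiv:0901.3014.

\bibitem{BR}
W.\ Bergweiler and L.\ Rempe, The escaping set in transcendental dynamics.
Jahresber.\ Dtsch.\ Math.-Ver.\ 127 (2025), 1--141.

\bibitem{Bock}
H.\ Bock, \"Uber das Iterationsverhalten meromorpher Funktionen auf der
Juliamenge. Dissertation, RWTH Aachen, 1998.

\bibitem{BKNS}
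H.\ Bruin, G.\ Keller, T.\ Nowicki and S.\ van Strien, Wild Cantor attractors
exist. Ann.\ of Math.\ (2) 143 (1996), 97--130.

\bibitem{Cui}
W.\ Cui, Lebesgue measure of escaping sets of entire functions.
Ergodic Theory Dynam.\ Systems 40 (2020), 89--116.

\bibitem{EL}
A.\ E.\ Eremenko and M.\ Yu.\ Lyubich, Dynamical properties of some classes of
entire functions. Ann.\ Inst.\ Fourier 42 (1992), 989--1020.

\bibitem{Hay}
W.\ K.\ Hayman, Meromorphic functions. Clarendon Press, Oxford, 1964.

\bibitem{Lam}
J.\ Lamperti, Criteria for the recurrence or transience of stochastic
process.~I. J.\ Math.\ Anal.\ Appl.\ 1 (1960), 314--330.

\bibitem{LS}
G.\ Levin and G.\ \'Swi\c{a}tek, Measure of the Julia set of the Feigenbaum map
with infinite criticality. Ergodic Theory Dynam.\ Systems 30 (2010), 855--875.

\bibitem{Li}
W.\ Li, Hausdorff measure of escaping sets on certain meromorphic functions.
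Preprint, arXiv:1705.03745.

\bibitem{McM}
C.\ McMullen, Area and Hausdorff dimension of Julia sets of entire functions.
Trans.\ Amer.\ Math.\ Soc.\ 300 (1987), 329--342.

\bibitem{Pom}
Ch.\ Pommerenke, Boundary behaviour of conformal maps. Springer, Berlin, 1992.

\bibitem{RvS}
L.\ Rempe and S.\ van Strien, Absence of line fields and Ma\~n\'e's theorem for
nonrecurrent transcendental functions.
Trans.\ Amer.\ Math.\ Soc.\ 363 (2011), 203--228.

\bibitem{RS}
P.\ J.\ Rippon and G.\ M.\ Stallard, Iteration of a class of hyperbolic
meromorphic functions. Proc.\ Amer.\ Math.\ Soc.\ 127 (1999), 3251--3258.

\bibitem{Sta}
G.\ M.\ Stallard, Entire functions with Julia sets of zero measure.
Math.\ Proc.\ Cambridge Philos.\ Soc.\ 108 (1990), 551--557.

\end{thebibliography}
\end{document}
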